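\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NZ}{\mathrm{NZ}}

\title[Unimodular zeros of self-reciprocal polynomials]
{A short proof of Erd\'elyi's theorem on the unimodular zeros of self-reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11C08, 26C10, 30C15, 42A05}
\keywords{Self-reciprocal polynomials, cosine polynomials, restricted coefficients, sign changes, Dirichlet's approximation theorem}

\begin{document}

\begin{abstract}
Let $P_{2n}$ be self-reciprocal polynomials whose coefficients lie in a fixed finite set of real numbers. Erd\'elyi showed that their number of unimodular zeros tends to infinity if, for each $k$, the number of nonzero sums of $k$ consecutive coefficients does. We give a short, self-contained and effective proof. The idea is to choose $k$ by applying Dirichlet's approximation theorem to the sign changes of the associated cosine polynomial. A small variation shows that a sum of $N$ cosines with distinct nonnegative integer frequencies has at least $c\log\log N-2$ zeros in a period.
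\end{abstract}

\maketitle

\section{Introduction and Notation}

A cosine polynomial with many terms and few different coefficients usually has many real zeros. This note concerns a theorem of Erd\'elyi that makes this precise.

For $S\subset\mathbb R$ we write $\mathcal P_n(S)$ for the set of polynomials
\[
P(z)=\sum_{j=0}^n a_jz^j,\qquad a_j\in S,
\]
and we put $a_j:=0$ for all other integers $j$. Such a $P$ is \emph{self-reciprocal} if $a_j=a_{n-j}$ for all $j$. The number of its nonzero coefficients is $\NC(P)$, and
\[
\NC_k(P):=\bigl|\{u:\ 0\le u\le n-k+1,\ \ a_u+a_{u+1}+\cdots+a_{u+k-1}\ne0\}\bigr|.
\]
If $P\in\mathcal P_{2n}(S)$ is self-reciprocal, then $T(t):=P(e^{it})e^{-int}$ is a real cosine polynomial. We write $\NZ(T)$ for the number of its zeros in a period, counted with multiplicity, and $\NZ^*(T)$ for the number of its sign changes in $(0,\pi)$. Thus $\NZ(T)\ge\NZ^*(T)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken on the unit circle with respect to $dt/(2\pi)$.

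Littlewood \cite[Problem 22]{Li} asked how few zeros in a period a sum of $N$ cosines with distinct nonnegative integer frequencies can have, and suggested that the answer is close to $N$. Borwein, Erd\'elyi, Ferguson, and Lockhart \cite{BEFL} found sums with $O(N^{5/6}\log N)$ zeros. This was lowered to $O((N\log N)^{2/3})$ in \cite{JS} and \cite{Ko2}. After work of Borwein and Erd\'elyi \cite{BE} on the partial sums of a fixed series, Erd\'elyi \cite{Er1} and Sahasrabudhe \cite{Sa} proved independently that the number of zeros tends to infinity with $N$. Erd\'elyi deduced this from the following result, \cite[Theorem 2.1]{Er1}.

\begin{theorem}[Erd\'elyi]\label{thm:E}
Let $S\subset\mathbb R$ be finite, let $P_{2n}\in\mathcal P_{2n}(S)$ be self-reciprocal, and put $T_n(t):=P_{2n}(e^{it})e^{-int}$. Suppose that $\NC_k(P_{2n})\to\infty$ as $n\to\infty$, for each fixed $k\in\mathbb N$. Then $\NZ(T_n)\to\infty$.
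\end{theorem}

The proof in \cite{Er1} is ineffective. For $S\subset\mathbb Z$, explicit lower bounds were obtained by Sahasrabudhe \cite{Sa}, Erd\'elyi \cite{Er2}, and Bedert \cite{Be}. The best of these is Bedert's, of order $\log\log|P(1)|/\log\log\log|P(1)|$.

These four proofs all have two stages. The first shows that if $T$ has few sign changes, then its coefficient sequence consists of few periodic blocks. The second treats polynomials of this special form. The first stage begins by multiplying $T$ by a companion polynomial with the same sign changes, and the coefficients of the product no longer lie in a fixed finite set. In \cite{Er1} this is overcome by passing to a limit of companion polynomials, and by studying the zeros of a minimal multiplier that leaves boundedly many terms. In \cite{Sa,Er2,Be} it is overcome by integer determinants, linear recurrences, and cyclotomic polynomials.

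Our proof uses no companion polynomial, and so needs none of these tools. Dirichlet's theorem gives a bounded $h$ such that $\sin ht$ is small at every sign change of $T$. Let $N$ be the number of terms of $T(t)\sin ht$. Integration by parts bounds the $L^1$ norm of $T(t)\sin^2ht$ by $\varepsilon\log N+O(1)$, while Littlewood's $L^1$ inequality bounds it below by $c\log N-O(1)$. Hence $N$ is bounded, which is the whole first stage. The second stage takes a few lines.

The choice of $h$ is the step that appears to be new. The other ingredients have the following sources. Comparing Littlewood's inequality with an upper bound obtained from a primitive, and absorbing a small multiple of a logarithm, go back to \cite{BE,Er1}. Squared difference multipliers were used in \cite{Sa}, and the argument for Lemma \ref{lem:diff} occurs in the proof of \cite[Lemma 3.7]{Er2}. The sine integral was used for the second stage in \cite[Section 3]{Be}. Littlewood's $L^1$ inequality, which the four earlier proofs quote, is due to Konyagin \cite{Ko1} and to McGehee, Pigno, and Smith \cite{MPS}. We prove the case we need in Lemma \ref{lem:L1}, by a method taken from Alsalem \cite{Al1,Al2}.

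\section{New Results}

We prove Theorem \ref{thm:E} in the following finite form.

\begin{theorem}\label{thm:main}
For every finite set $S\subset\mathbb R$ and every integer $d\ge0$ there are constants $K$ and $C$ with the following property. If $P\in\mathcal P_{2n}(S)$ is self-reciprocal, $T(t):=P(e^{it})e^{-int}$, and $\NZ^*(T)\le d$, then $\NC_k(P)\le C$ for some positive integer $k\le K$.
\end{theorem}

The proof gives $K$ and $C$ explicitly in terms of $S$ and $d$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:E} we have $\NZ^*(T_n)\to\infty$. In particular, Theorem \ref{thm:E} holds.
\end{corollary}

For integer coefficients the method also removes the triple logarithm from the bound in \cite{Be}. This supplement is proved last and plays no part in the proof of Theorem \ref{thm:E}.

\begin{theorem}\label{thm:int}
There is an absolute constant $c>0$ with the following property. If $M\in\mathbb N$, $P\in\mathcal P_{2n}(\mathbb Z\cap[-M,M])$ is self-reciprocal, $|P(1)|\ge3$, and $T(t):=P(e^{it})e^{-int}$, then
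\[
\NZ^*(T)\ge c\log\log|P(1)|-\log M-1.
\]
\end{theorem}

Taking $T$ to be twice a sum of $N\ge2$ cosines, with $M=2$, gives the bound in the abstract.

\section{Lemmas}

Our first lemma is Littlewood's $L^1$ inequality for bounded coefficients. The function $\varphi$, the truncation, and the integration in $s$ come from \cite{Al2}; see Lemma 1.1 and formulas (1.1) and (2.1) there.

\begin{lemma}\label{lem:L1}
If $F\ne0$ is a polynomial whose nonzero coefficients have moduli in $[\gamma,B]$, where $\gamma>0$, then
\[
\|F\|_1\ge\frac{\gamma^2}{4\pi B}\log\NC(F).
\]
\end{lemma}

\begin{proof}
For $s>0$ let $E(s)$ be the mean of $\log(1+|F|^2/s^2)$ over the unit circle. By the Fej\'er--Riesz theorem, $1+|F|^2/s^2=|Q|^2$ on the circle, where $Q$ is a polynomial with $Q(0)>0$ and no zeros in the closed unit disk. Put $\varphi:=1/Q$. Then $|\varphi|\le1$ on the circle, and $\varphi(0)=e^{-E(s)/2}$ because $\log|\varphi|$ is harmonic. Using $1-e^{-x}\le x$ and $x/(1+x)\le\log(1+x)$, we get
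\[
\|1-\varphi\|_2^2\le2-2\varphi(0)\le E(s),\qquad \|\varphi F\|_2^2\le s^2E(s).
\]
Let $1\le j\le\NC(F)$ and $jB\le s$. Let $F_j$ be the sum of the $j$ lowest nonzero terms of $F$, so that $|F_j|\le s$ on the circle. The Taylor series of $F_j+\varphi\cdot(F-F_j)$ begins with $F_j$, so Parseval's formula gives
\[
\gamma\sqrt j\le\|F_j\|_2\le\|\varphi F+(1-\varphi)F_j\|_2\le2s\sqrt{E(s)}.
\]
Hence $E(s)\ge\gamma^2(2s)^{-2}\,|\{1\le j\le\NC(F):jB\le s\}|$ for all $s>0$. Since $\int_0^\infty\log(1+y^2/s^2)\,ds=\pi y$ for $y\ge0$, integration yields
\[
\pi\|F\|_1=\int_0^\infty E(s)\,ds\ge\sum_{j=1}^{\NC(F)}\frac{\gamma^2}{4jB}\ge\frac{\gamma^2}{4B}\log\NC(F).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:diff}
If $S\subset\mathbb R$ is finite, $0\in S$, $P\in\mathcal P_n(S)$, and $k\in\mathbb N$, then
\[
\NC\bigl((1-z^k)P\bigr)\le|S|\,\NC\bigl((1-z^k)^2P\bigr).
\]
\end{lemma}

\begin{proof}
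The two polynomials have coefficients $u_j:=a_j-a_{j-k}$ and $v_j:=u_j-u_{j-k}$. If $u_j\ne0$, then $v_{j+lk}\ne0$ for some $1\le l\le|S|$. Otherwise $a_j,a_{j+k},\dots,a_{j+|S|k}$ would be an arithmetic progression of $|S|+1$ distinct elements of $S$. Each index $j+lk$ arises in this way from at most $|S|$ values of $j$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $W(t)=\sum_{\lambda\in\mathbb N}b_\lambda\sin\lambda t$ have at most $N$ nonzero terms, where $N\ge1$ and $|b_\lambda|\le B$. Let $\psi\in C^2[0,\pi]$ satisfy $\psi(0)=0$ and $|\psi|,|\psi'|,|\psi''|\le L$. Then
\[
\left|\int_0^xW(t)\psi(t)\,dt\right|\le B\bigl(|\psi(x)|\log N+8L\bigr),\qquad x\in[0,\pi].
\]
\end{lemma}

\begin{proof}
Two integrations by parts give
\[
\int_0^x\psi(t)\sin\lambda t\,dt=-\frac{\psi(x)\cos\lambda x}{\lambda}+\frac{\psi'(x)\sin\lambda x}{\lambda^2}-\frac1{\lambda^2}\int_0^x\psi''(t)\sin\lambda t\,dt,
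\]
which has modulus at most $|\psi(x)|/\lambda+(1+\pi)L/\lambda^2$. Over at most $N$ distinct positive integers we have $\sum1/\lambda\le1+\log N$ and $(1+\pi)\sum1/\lambda^2<7$.
\end{proof}

\section{Proof of the Theorems}

We use an obvious inequality. If $0=x_0<x_1<\dots<x_p=\pi$ and the real continuous function $f$ does not change sign on any $[x_{\nu-1},x_\nu]$, then
\begin{equation}\label{eq:sign}
\int_0^\pi|f|=\sum_{\nu=1}^p\left|\int_{x_{\nu-1}}^{x_\nu}f\right|\le2p\max_{1\le\nu\le p}\left|\int_0^{x_\nu}f\right|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $P\ne0$ and $0\in S$. Let $M:=\max_{s\in S}|s|$, and let $\gamma$ be the least nonzero value of $|s_1-2s_2+s_3|$ with $s_1,s_2,s_3\in S$. Put
\[
\beta:=\frac{\gamma^2}{16\pi M},\qquad q:=\left\lceil\frac{32M(d+1)}{\beta}\right\rceil,\qquad K:=2q^d.
\]
These numbers depend only on $S$ and $d$.

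Let $t_1,\dots,t_r$, where $r\le d$, be the sign changes of $T$ in $(0,\pi)$. By Dirichlet's theorem on simultaneous approximation there is an integer $1\le h\le q^d$ such that every $ht_\nu/\pi$ is within $1/q$ of an integer. Thus
\begin{equation}\label{eq:dir}
|2\sin hx|\le 2\pi/q,\qquad x\in\{t_1,\dots,t_r,\pi\}.
\end{equation}
Put
\[
k:=2h,\qquad N:=\NC\bigl((1-z^k)P\bigr),\qquad W(t):=2T(t)\sin ht.
\]
The function $W$ is odd, and $W(t)=iz^{-n-h}(1-z^k)P(z)$ for $z=e^{it}$. Hence
\begin{equation}\label{eq:W}
W(t)=\sum_{\lambda\in\mathbb N}b_\lambda\sin\lambda t,\qquad b_\lambda=2(a_{n+\lambda-h}-a_{n+\lambda+h}),
\end{equation}
with at most $N$ nonzero terms and with $|b_\lambda|\le4M$.

\smallskip
\emph{Step 1: $N$ is bounded.} Let $V:=(1-z^k)^2P$. Whatever the value of $k$, the nonzero coefficients of $V$ have moduli in $[\gamma,4M]$. So Lemmas \ref{lem:L1} and \ref{lem:diff} give
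\[
\|V\|_1\ge\beta\log(N/|S|).
\]
On the other hand, $|V(e^{it})|=|W(t)\psi(t)|$ with $\psi(t):=2\sin ht$, and $W\psi=T\psi^2$ changes sign in $(0,\pi)$ only at $t_1,\dots,t_r$. By \eqref{eq:sign}, Lemma \ref{lem:parts} with $L=2h^2$, and \eqref{eq:dir},
\[
\|V\|_1=\frac1\pi\int_0^\pi|W\psi|\le\frac{8M(d+1)}{\pi}\left(\frac{2\pi}q\log N+16h^2\right)\le\frac\beta2\bigl(\log N+3qh^2\bigr).
\]
Comparing the two estimates, we obtain
\begin{equation}\label{eq:N}
\log N\le2\log|S|+3qh^2.
\end{equation}

\smallskip
\emph{Step 2: $\NC_k(P)$ is bounded.} Let $R:=(1+z+\dots+z^{k-1})P$. The sums counted by $\NC_k(P)$ are coefficients of $R$, so $\NC_k(P)\le\NC(R)$. For $0<t\le\pi$,
\[
|R(e^{it})|=\frac{|W(t)|}{2\sin(t/2)}\le\frac\pi2\,\frac{|W(t)|}t.
\]
The function $W(t)/t$ extends continuously to $0$ and has at most $d+h-1$ sign changes in $(0,\pi)$. So \eqref{eq:sign} and \eqref{eq:W} give
\begin{equation}\label{eq:R}
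\|R\|_1\le\frac12\int_0^\pi\frac{|W(t)|}t\,dt\le(d+h)\max_{0\le x\le\pi}\left|\sum_\lambda b_\lambda\int_0^{\lambda x}\frac{\sin y}y\,dy\right|.
\end{equation}
The arches of $(\sin y)/y$ alternate in sign and decrease in area, so each integral on the right lies in $[0,\pi]$. Thus $\|R\|_1\le4\pi M(d+h)N$.

Let $\gamma_k>0$ be the least modulus of a nonzero sum of $k$ elements of $S$, repetitions allowed. The nonzero coefficients of $R$ have moduli in $[\gamma_k,kM]$, and Lemma \ref{lem:L1} yields
\[
\log\NC(R)\le16\pi^2M^2k(d+h)N/\gamma_k^2.
\]
By \eqref{eq:N} and $k=2h\le K$, the right-hand side is bounded in terms of $S$ and $d$ alone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $d$ and take $K$ and $C$ from Theorem \ref{thm:main}. For all large $n$ we have $\NC_k(P_{2n})>C$ for each of the finitely many $k\le K$. For these $n$, $\NZ(T_n)\ge\NZ^*(T_n)>d$.
\end{proof}

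This completes the proof of Theorem \ref{thm:E}. We turn to the supplement.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Put $d:=\NZ^*(T)$ and $X:=Me^{d+1}$. All implied constants below are absolute. It suffices to show that $\log|P(1)|\le X^{O(1)}$.

Define $h,k,N,W,R$ as in the proof of Theorem \ref{thm:main}, but with $q:=26$. Then $h\le26^d$, and the right-hand side of \eqref{eq:dir} is less than $1/4$. Let $m$ be the least integer with $4^m\ge256M^2(d+1)$. Both $k$ and $4^m$ are at most $X^{O(1)}$. We repeat Step 1 with
\[
V:=(1-z^k)^{2m}P,\qquad \psi(t):=(2\sin ht)^{2m-1},\qquad L:=4^m(2mh)^2.
\]
Again $|V(e^{it})|=|W(t)\psi(t)|$, and $W\psi$ changes sign only where $T$ does. The coefficients of $V$ are integers of modulus at most $4^mM$. So Lemma \ref{lem:L1}, \eqref{eq:sign}, and Lemma \ref{lem:parts} give
\[
\log\NC(V)\le4\pi\,4^mM\cdot\frac{8M(d+1)}\pi\bigl(4^{1-2m}\log N+8L\bigr)\le\frac12\log N+X^{O(1)}.
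\]
Apply Lemma \ref{lem:diff} to $(1-z^k)^lP$ for $0\le l\le2m-2$, with the set $\mathbb Z\cap[-4^mM,4^mM]$. This gives $N\le(2\cdot4^mM+1)^{2m-1}\NC(V)$. Hence $\log N\le X^{O(1)}$.

Next we bound the sum in \eqref{eq:R} logarithmically in $N$, as Bedert does in \cite[Section 3]{Be}. Splitting the integrals at $y=N$, we write it as
\[
\int_0^N\Bigl(\sum_{\lambda:\,\lambda x>y}b_\lambda\Bigr)\frac{\sin y}y\,dy+\sum_{\lambda:\,\lambda x>N}b_\lambda\int_N^{\lambda x}\frac{\sin y}y\,dy.
\]
By \eqref{eq:W} the sum in parentheses telescopes and has modulus at most $2kM$. So the first term has modulus at most $2kM(1+\log N)$. Each integral in the second term has modulus at most $2/N$, by the second mean value theorem, so that term has modulus at most $8M$.

Therefore $\|R\|_1\le X^{O(1)}$, and Lemma \ref{lem:L1} with $\gamma=1$ and $B=kM$ gives $\log\NC(R)\le X^{O(1)}$. Finally, $|P(1)|=|R(1)|/k\le M\,\NC(R)$.
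\end{proof}

\end{document}
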